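\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\gap}{\par\vskip 1pc\noindent}

\begin{document}

\title[Jordan property and Tits alternative]
{Jordan property and Tits alternative in non-K\"ahler manifolds}
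\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex manifold of non-negative Kodaira dimension. We prove that the group induced by $\Bim(X)$ on the algebraic reduction of $X$ satisfies the Tits alternative, and that it is linear over $\Z$ up to a finite kernel if $b_1(X)=0$. For the Bogomolov--Guan symplectic manifolds, we prove that the whole bimeromorphic automorphism group is virtually $\Z^r$ with an explicit $r\le 2$. In particular this group is Jordan, which answers a question of Bogomolov, Kurnosov, Kuznetsova and Yasinsky in every dimension.
\end{abstract}

\maketitle

\section{Introduction - Background and main results}

This note concerns bimeromorphic automorphisms of compact complex manifolds which need not be K\"ahler. Theorems (1.1) and (1.2) are general structure results, and Theorem (1.3) settles Question (1.4).

\gap
{\bf 1.} Let $X$ be a connected compact complex manifold. We write $\C(X)$ for its field of meromorphic functions, $\kappa(X)$ for its Kodaira dimension and $\Bim(X)$ for its group of bimeromorphic automorphisms. There is a projective manifold $B$ with $\C(B)=\C(X)$. After a modification of $X$, the resulting map $\pi:X\to B$ is holomorphic with connected fibers ([Ue, \S 3]). It is called the {\it algebraic reduction} of $X$. The action of $\Bim(X)$ on $\C(X)$ gives an exact sequence
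$$1\longrightarrow \Bim(X/B)\longrightarrow \Bim(X)\longrightarrow \Delta(X)\longrightarrow 1\,,\qquad \Delta(X)\subset \Bir(B)\,.$$
We put $q(B):=h^0(B,\Omega_B^1)$. Note that $q(B)=0$ if $b_1(X)=0$.

A group is {\it Jordan} if its finite subgroups contain normal abelian subgroups of uniformly bounded index. It {\it has bounded finite subgroups} if the orders of its finite subgroups are bounded. It {\it satisfies the Tits alternative} if each of its subgroups is virtually solvable or contains $\Z*\Z$.

The {\it Bogomolov--Guan manifolds} ([Gu], [Bo]) are simply connected, non-K\"ahler, compact holomorphic symplectic manifolds of dimension $2n-2\ge 4$. Each is built from a primary Kodaira surface, which is a principal bundle over an elliptic curve $E$ whose structure group is an elliptic curve $F$. The construction is recalled in Section 3.

\gap
{\bf 2.} Even if $\kappa(X)\ge 0$, the base $B$ may be rational, so that $\Delta(X)$ is a priori just a subgroup of a Cremona group. Our first result says that it nevertheless behaves like the birational automorphism group of a non-uniruled variety.

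\begin{theorem}
Let $X$ be a compact complex manifold with $\kappa(X)\ge 0$. Then:
\begin{enumerate}
\item $\Delta(X)$ satisfies the Tits alternative.
\item If $q(B)=0$, there is a homomorphism $\Delta(X)\to\GL(N,\Z)$ with finite kernel, for some $N$. In particular, $\Delta(X)$ has bounded finite subgroups.
\end{enumerate}
\end{theorem}

\begin{theorem}
Let $X$ be a compact complex manifold with $\kappa(X)\ge 0$. Assume that the general fiber of its algebraic reduction has dimension at most $2$, or is bimeromorphic to a complex torus or to an irreducible hyperk\"ahler manifold. Then $\Bim(X)$ satisfies the Tits alternative. If moreover $q(B)=0$, then $\Bim(X)$ is Jordan.
\end{theorem}

For instance, both conclusions hold for every simply connected compact complex threefold with $\kappa\ge0$ which carries a non-constant meromorphic function.

\begin{theorem}
Let $Q$ be a Bogomolov--Guan manifold, and let $r\in\{0,1,2\}$ be the rank of $\Hom(E,F)$. Then $\Bim(Q)$ contains $\Z^r$ as a subgroup of finite index, and $\Aut(Q)$ is of finite index in $\Bim(Q)$. In particular, $\Bim(Q)$ is finitely generated, has bounded finite subgroups, and is Jordan.
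\end{theorem}

\gap
{\bf 3.} Bogomolov, Kurnosov, Kuznetsova and Yasinsky proved that the algebraic reduction of $Q$ is a map onto $\PP^{n-1}$, and that $\Aut(Q)$ and $\Bim(Q/\PP^{n-1})$ are Jordan ([BKKY, Theorem C]). They asked:

\begin{question}[{[BKKY]}]
Is $\Bim(Q)$ Jordan for a Bogomolov--Guan manifold $Q$?
\end{question}

The closest earlier results to Theorems (1.1) and (1.2) are the following. Prokhorov and Shramov [PS1] proved that $\Bir(X)$ is Jordan for a non-uniruled projective variety $X$, and has bounded finite subgroups if also $q(X)=0$. Golota [Go] proved the Jordan property for non-uniruled K\"ahler threefolds. Without a K\"ahler hypothesis, surfaces are treated in [PS2], and Loginov [Lo] proved that $\Bim(X)$ is Jordan if $\kappa(X)\ge\dim X-2$. His method uses the pluricanonical map, which is constant when $\kappa(X)=0$, as is the case for $Q$.

The condition $\kappa(X)\ge0$ is needed in Theorem (1.1)(2): for the Hopf surface $(\C^2\setminus\{0\})/\langle 2\rangle$ one has $\Delta(X)=\PGL(2,\C)$. Abelian varieties show that $q(B)=0$ is needed as well. Our results give nothing new when $\C(X)=\C$.

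\gap
{\bf 4.} The proofs have two ingredients. The first, Theorem (2.3), says that a group of bimeromorphic maps which preserves a linear system acts on it through a finite group. Earlier results of this type concern pluricanonical systems ([Ue, \S14], [Lo], [LS]), a single map of a K\"ahler manifold fibered over $\PP^1$ ([NZ, Proposition 2.3]), and a single map of a projective manifold ([LB]). We borrow the canonical cover from [Ue] and the use of an invariant measure on the base from [LB]. In place of Hodge theory, we use only that the density of this measure is locally a finite Hermitian sum of holomorphic functions.

The second ingredient, Proposition (2.4), produces invariant linear systems. It replaces the quasi-minimal models of [PS1], and is a variant of Nakayama's $\sigma$-decomposition ([Na, Chapter III]) in which the ample perturbation comes from $B$.

\section{Analytic and algebraic preparations}

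Part {\bf 1} collects facts about groups. Parts {\bf 2} and {\bf 3} prove Theorem (2.3), and part {\bf 4} proves Proposition (2.4). {\it In the whole section, $X$ is a compact complex manifold of dimension $d$, and $m>0$ is an integer with $H^0(X,K_X^{\otimes m})\neq0$.}

\gap
{\bf 1.} We use three classical theorems. The group $\GL(N,\Z)$ has bounded finite subgroups (Minkowski). A torsion subgroup of $\GL(N,\C)$ is virtually abelian (Schur, see [CR, \S36]). The group $\GL(N,\C)$ satisfies the Tits alternative ([Ti]). We also need the following standard lemma.

\begin{lemma}
Let $G$ be a group and $G'$ a normal subgroup.
\begin{enumerate}
\item If $G'$ and $G/G'$ satisfy the Tits alternative, so does $G$.
\item If $G'$ is Jordan and $G/G'$ has bounded finite subgroups, then $G$ is Jordan.
\item If all countable subgroups of $G$ are Jordan (resp. satisfy the Tits alternative), then the same holds for $G$.
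\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H\subset G$ contain no $\Z*\Z$. Since free groups lift along surjections, both $H\cap G'$ and $H/(H\cap G')$ are virtually solvable. Dividing by the largest solvable normal subgroup of $H\cap G'$, we may assume that $H\cap G'$ is finite. Its centralizer in $H$ then has finite index and is a central extension of a virtually solvable group.

(2) A finite subgroup of $G$ meets $G'$ in a subgroup of bounded index.

(3) A failure of the Jordan property is witnessed by countably many finite subgroups. For the Tits alternative, let $H\subset G$ contain no $\Z*\Z$. There is $k$ such that each finitely generated $H_0\subset H$ has a normal subgroup of index $\le k$ and derived length $\le k$; otherwise some countable subgroup of $H$ would not be virtually solvable. For each $H_0$ these normal subgroups form a non-empty finite set, and the sets form an inverse system under intersection. An element of the inverse limit gives a solvable subgroup of index $\le k$ in $H$.
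\end{proof}

\gap
{\bf 2.} A non-zero $\omega\in H^0(X,K_X^{\otimes m})$ defines a finite measure $\mu_\omega:=|\omega|^{2/m}$ on $X$, for which proper analytic subsets are null. If $g\in\Bim(X)$ and $g^*\omega=c\,\omega$, then comparison of total masses gives $|c|=1$. Thus $g$ preserves $\mu_\omega$.

\begin{proposition}
Let $t\in\C(X)$ be non-constant, and let $\nu:=t_*\mu_\omega$, a measure on $\C$. Then $\nu$ is not invariant under $s\mapsto s+1$, and the group
$$\Lambda:=\{\lambda\in\C^\times\mid \nu \text{ is invariant under } s\mapsto\lambda s\}$$
is finite.
\end{proposition}

\begin{proof}
The measure $\nu$ is finite, non-zero and has no atoms. So it cannot be invariant under $s\mapsto s+1$, nor under $s\mapsto\lambda s$ with $|\lambda|\ne1$, since a fundamental domain has infinitely many disjoint translates. Assume that $\Lambda$ is infinite. It is then dense in the unit circle, and $\nu$ is invariant under all rotations. We derive a contradiction in three steps.

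\gap
{\bf Step 1.} In the total space of $K_X$, consider the compact subvariety $\{\eta\mid\eta^{\otimes m}=\omega\}$. Let $Y$ be a resolution of one of its irreducible components, chosen so that $t:Y\to\PP^1$ is holomorphic. The tautological $d$-form gives a holomorphic $d$-form $\alpha$ on $Y$ whose $m$-th power is the pull-back of $\omega$. Since $Y\to X$ is generically finite and surjective, $t_*|\alpha|^2$ is a positive multiple of $\nu$.

Let $U\subset\C^\times$ be the set of regular values of $t:Y\to\PP^1$ in $\C^\times$. Its complement is finite, so $U$ is connected. For $s\in U$, write $\alpha=(dt/t)\wedge\alpha_s$ along the fiber $Y_s$. Here $\alpha_s$ is a holomorphic form of top degree on $Y_s$, hence closed. By Fubini's theorem,
$$\nu=\rho(s)\,\frac{i\,ds\wedge d\bar s}{|s|^2}\,,\qquad \rho(s)=c\int_{Y_s}\alpha_s\wedge\overline{\alpha_s}\,,$$
with a constant $c\ne0$.

\gap
{\bf Step 2.} Trivialize the family $(Y_s)$ differentiably over a small disc in $U$. Choose a basis $\gamma_1,\dots,\gamma_k$ of $H_{d-1}(Y_s,\Q)$, constant in this trivialization, and put $f_j(s):=\int_{\gamma_j}\alpha_s$. Let $\tau_j$ be the tube swept out by $\gamma_j$ over a fixed circle in the disc. For $s$ inside this circle, Leray's residue formula gives
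$$f_j(s)=\frac{s}{2\pi i}\int_{\tau_j}\frac{\alpha}{t-s}\,.$$
So $f_j$ is holomorphic. The cup product is constant in the trivialization. Hence there are constants $c_{jl}$ with
\begin{equation}\label{eq:herm}
\rho(s)=\sum_{j,l=1}^{k}c_{jl}\,f_j(s)\overline{f_l(s)}\,.
\end{equation}
In particular, $\rho$ is real analytic on $U$.

\gap
{\bf Step 3.} Put $s=e^z$. By rotation invariance, $\rho(e^z)=R(z+\bar z)$ near a point $z_0$, where $R$ is a convergent power series centered at $z_0+\bar z_0$. Polarizing \eqref{eq:herm}, we obtain the identity of holomorphic functions
$$R(z+w)=\sum_{j,l}c_{jl}\,f_j(e^z)\,\overline{f_l(e^{\bar w})}$$
near $(z_0,\bar z_0)$. Differentiating in $w$ at $\bar z_0$, we see that all the functions $R^{(p)}(z+\bar z_0)$, $p\ge0$, lie in the span of the $k$ functions $f_j(e^z)$. Thus $P(d/dx)R=0$ for a non-zero polynomial $P$, and $R$ extends to an entire solution of this equation.

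Since $U$ is connected, $\rho(s)=R(\log|s|^2)$ on all of $U$. As $\nu$ is finite, $R$ is integrable on the real line. Its Fourier transform is therefore continuous, and it satisfies $P(i\xi)\widehat R(\xi)=0$. So $R=0$, which contradicts $\nu\ne0$.
\end{proof}

\gap
{\bf 3.} Let $V\neq 0$ be a finite dimensional $\C$-subspace of $\C(X)$. We say that $g\in\Bim(X)$ {\it preserves the linear system} $V$ if $g^*V=u_gV$ for some $u_g\in\C(X)^\times$. The function $u_g$ is unique up to a constant factor, because $uV=V$ forces $u$ to be algebraic over $\C$. So $v\mapsto u_g^{-1}g^*v$ is a well-defined element of $\PGL(V)$. It is trivial exactly when $g^*$ fixes all ratios of elements of $V$.

\begin{theorem}
Let $G$ be a subgroup of $\Bim(X)$ whose elements preserve the linear system $V$. Then the image of $G$ in $\PGL(V)$ is finite.
\end{theorem}

\begin{proof}
We first show that each $g\in G$ has finite order in $\PGL(V)$. Choose an eigenvector $\omega$ of $g^*$ on $H^0(X,K_X^{\otimes m})$, so that $g$ preserves $\mu_\omega$. Suppose that $u_g^{-1}g^*$ is not diagonalizable on $V$. Then there are independent vectors $v,v'$ and $a\in\C^\times$ with $v\mapsto av$ and $v'\mapsto a(v'+v)$. The function $t=v'/v$ satisfies $g^*t=t+1$, contrary to Proposition (2.2). So the operator is diagonalizable. If $v,v'$ are independent eigenvectors with eigenvalues $a,a'$, then $t=v'/v$ satisfies $g^*t=(a'/a)t$. By Proposition (2.2), $a'/a$ is a root of unity. This proves the claim.

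Fix a non-zero $\omega_0\in H^0(X,K_X^{\otimes m})$. The linear system
$$V':=\{\omega/\omega_0\mid\omega\in H^0(X,K_X^{\otimes m})\}$$
is preserved by $\Bim(X)$, so the claim applies to it too. Thus the image $\Gamma$ of $G$ in $\PGL(V)\times\PGL(V')$ is a torsion group. By Schur's theorem, the identity component $T$ of its Zariski closure is commutative. Since torsion elements are Zariski dense in $T$, it is an algebraic torus. So is its inverse image in $\GL(V)\times\GL(V')$, which is therefore diagonalizable.

Let $G_0\subset G$ be the inverse image of $\Gamma\cap T$. It has finite index in $G$. It has a common eigenform $\omega$, and a common eigenbasis $v_0,\dots,v_k$ in $V$. For $j\ge1$, it acts on $v_j/v_0$ by a character, whose image is finite by Proposition (2.2). These characters determine the image of $G_0$ in $\PGL(V)$.
\end{proof}

\gap
{\bf 4.} Let $\pi:X\to B$ be a holomorphic algebraic reduction with $\dim B>0$. Let $A$ be the pull-back of an effective very ample divisor on $B$.

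\begin{proposition}
There is a set $\mathcal P$ of prime divisors of $X$, containing all but finitely many of them, with the following properties.
\begin{enumerate}
\item Each $g\in\Bim(X)$ induces a permutation $P\mapsto g(P)$ of $\mathcal P$ by strict transform, and $\ord_P(g^*f)=\ord_{g(P)}(f)$ for $f\in\C(X)^\times$.
\item The following vector space is finite dimensional:
$$V:=\{f\in\C(X)\mid \ord_P(f)+\ord_P(A)\ge0\ \text{ for all } P\in\mathcal P\}\,.$$
\end{enumerate}
If $K_X$ is trivial, then $\mathcal P$ consists of all prime divisors.
\end{proposition}

\begin{proof}
Two $\Q$-divisors will be called equivalent if their difference is a rational multiple of the divisor of a meromorphic function. On a smooth modification $Z$ of $X$, we denote by $K_Z$ also the effective $\Q$-divisor $\frac1m\dv\omega$ of a non-zero $m$-canonical form $\omega$. Its equivalence class does not depend on $\omega$.

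\gap
{\bf Step 1.} For a prime divisor $P$ and a base point free divisor $M$ on $Z$, and a rational $\varepsilon>0$, put
$$\sigma_P(M,\varepsilon):=\inf\{\ord_P D\mid D\ge0 \text{ is equivalent to } K_Z+\varepsilon M\}\,.$$
Some member of $|M|$ does not contain $P$. So this number is at most $\ord_PK_Z$, and does not decrease as $\varepsilon$ decreases. Let $\sigma_P(M)$ be its limit as $\varepsilon\to0$.

Suppose that $M'$ is another base point free divisor and that $cM-M'$ is equivalent to an effective divisor $D_0$ for an integer $c>0$. Then $\sigma_P(M,c\varepsilon)\le\sigma_P(M',\varepsilon)+\varepsilon\ord_PD_0$, and so
\begin{equation}\label{eq:comp}
\sigma_P(M)\le\sigma_P(M')\,.
\end{equation}

On $X$, we abbreviate $\sigma_P:=\sigma_P(A)$ and define $\mathcal P:=\{P\mid\sigma_P=0\}$. The prime divisors outside $\mathcal P$ are components of $K_X$. So there are finitely many, and none if $K_X$ is trivial.

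\gap
{\bf Step 2.} We prove (1). Let $p:Z\to X$ be a smooth modification. Then $K_Z$ is equivalent to $p^*K_X+R_p$, where the Jacobian divisor $R_p$ is effective and its components are exactly the $p$-exceptional prime divisors. The effective $\Q$-divisors equivalent to $K_Z+\varepsilon p^*A$ are precisely those of the form $p^*D+R_p$, with $D$ effective and equivalent to $K_X+\varepsilon A$. Hence, for a prime divisor $P$ of $Z$,
\begin{equation}\label{eq:zero}
\sigma_P(p^*A)=0\iff P\text{ is not $p$-exceptional and }p(P)\in\mathcal P\,.
\end{equation}

Given $g\in\Bim(X)$, choose $p$ so that $p':=g\circ p$ is holomorphic. Let $f_0=1,f_1,\dots,f_k$ be the functions defining the embedding of $B$ given by our very ample divisor. For every prime divisor $P$ of $Z$,
$$\ord_P(p^*A)=-\min_j\ord_P(p^*f_j)\,,\qquad \ord_P(p'^*A)=-\min_j\ord_P(p^*g^*f_j)\,.$$
The $f_j$ generate $\C(X)$. So we can write $g^*f_j=h_j/h_0$, where the $h_j$ are homogeneous polynomials in $f_0,\dots,f_k$ of one degree $c$. It follows that
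$$p'^*A\le c\,p^*A+\dv(p^*h_0)\,.$$
By \eqref{eq:comp} and symmetry, $\sigma_P(p^*A)=\sigma_P(p'^*A)$ for all $P$. Now apply \eqref{eq:zero} to both $p$ and $p'$. Each of them maps the same set of prime divisors of $Z$ bijectively onto $\mathcal P$, and is an isomorphism at their general points. This gives (1).

\gap
{\bf Step 3.} We prove (2). Put $N:=\sum_P\sigma_PP$, a finite sum. Choose a rational $\varepsilon>0$ such that
$$\sigma_P(A,2\varepsilon)\ge\tfrac34\sigma_P\quad\text{for all }P\notin\mathcal P\,.$$
Let $f\in V$ be non-zero, and let $\tau\ge0$ be the smallest real number with $\dv f+A+\tau N\ge0$. It suffices to bound $\tau$ independently of $f$, since $V$ then lies in the space of sections of one line bundle on $X$.

Suppose $\tau>0$. There is $P_0\notin\mathcal P$ with $\ord_{P_0}(\dv f+A)=-\tau\sigma_{P_0}$. Choose a rational $\delta$ with $\frac12\le\delta\tau\le\frac34$. Let $D\ge0$ be equivalent to $K_X+\varepsilon A$. Then $D\ge\frac34N$. So $D+\delta(\dv f+A)$ is effective, and it is equivalent to $K_X+(\varepsilon+\delta)A$. Taking the infimum over $D$ of its order along $P_0$, we get
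$$\sigma_{P_0}(A,\varepsilon+\delta)\le\sigma_{P_0}(A,\varepsilon)-\delta\tau\sigma_{P_0}\le\tfrac12\sigma_{P_0}\,.$$
By the choice of $\varepsilon$, this forces $\delta>\varepsilon$. Hence $\tau<3/(4\varepsilon)$.
\end{proof}

\section{Proof of Theorems (1.1)-(1.3)}

We may assume that $\pi:X\to B$ is holomorphic. When $\dim B>0$, we keep the notation $A$, $\mathcal P$, $V$ of Proposition (2.4). A prime divisor $P$ of $X$ is {\it vertical} if $\pi(P)\ne B$. This is equivalent to $\ord_P$ being non-trivial on $\C(X)^\times$. So $\Bim(X)$ permutes the set $\mathcal P^v$ of vertical members of $\mathcal P$.

\gap
{\it Proof of Theorem (1.1).} There is nothing to prove if $B$ is a point. Otherwise, let $C$ be the free abelian group on $\mathcal P^v$, modulo the elements $\sum_{P\in\mathcal P^v}\ord_P(f)P$ with $f\in\C(X)^\times$. The group $\Bim(X)$ acts on $C$. Pulling back divisors and discarding the components outside $\mathcal P^v$, we get a homomorphism
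$$\iota:\Pic(B)\longrightarrow C\,.$$

Let $B^0\subset B$ be the Zariski open set over which $\pi$ is a submersion. As the fibers are connected, a vertical prime divisor which meets $\pi^{-1}(B^0)$ agrees over $B^0$ with the pull-back of a prime divisor of $B$. Only finitely many prime divisors miss $\pi^{-1}(B^0)$. So the cokernel of $\iota$ is finitely generated. Put $C^0:=\iota(\Pic^0(B))$. Then $C/C^0$ is finitely generated and $C^0$ is divisible. Thus $C^0$ is the largest divisible subgroup of $C$, and is stable under $\Bim(X)$.

Let $L\subset C$ be the subgroup generated by the $\Bim(X)$-translates of $\iota(\Pic(B))$. The normal subgroup $\Bim(X/B)$ fixes $\iota(\Pic(B))$ pointwise, hence also $L$. So $\Delta(X)$ acts on $L$.

{\it The stabilizer of the class $[A]\in L$ in $\Delta(X)$ is finite.} Indeed, suppose that $g\in\Bim(X)$ fixes $[A]$. Then $g^*A=A+\dv u$ along $\mathcal P^v$ for some $u\in\C(X)^\times$. The non-vertical divisors impose no condition in the definition of $V$, so $g^*V=u^{-1}V$. By Theorem (2.3), the group of such $g$ has finite image in $\PGL(V)$. Since $V$ contains the very ample system of $B$, the ratios of its elements generate $\C(X)$. The assertion follows.

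Assume that $q(B)=0$. Then $C^0=0$ and $L$ is finitely generated. Both maps
$$\Delta(X)\longrightarrow\Aut(L)\longrightarrow\Aut(L/L_{\rm tors})=\GL(N,\Z)$$
have finite kernel. With Minkowski's theorem, this proves (2).

For (1), let $\Delta_1\subset\Delta(X)$ be the subgroup acting trivially on $L/C^0$ and on the Albanese variety $\Alb(B)$. The quotient $\Delta(X)/\Delta_1$ embeds in the product of $\Aut(L/C^0)$ and the group of affine automorphisms of $\Alb(B)$. It satisfies the Tits alternative by Tits' theorem and Lemma (2.1)(1). Every element of $\Pic^0(B)$ is pulled back from $\Alb(B)$, so $\Delta_1$ acts trivially on $C^0$. Consequently $g\mapsto g^*[A]-[A]$ is a homomorphism from $\Delta_1$ to the abelian group $C^0$. Its kernel is finite, as shown above. Lemma (2.1)(1) now gives (1). Q.E.D.

\gap
{\it Proof of Theorem (1.2).} For each $g\in\Bim(X/B)$ there is a proper analytic subset of $B$ outside which $g$ restricts to a bimeromorphic automorphism of the fiber $X_b$, non-trivial if $g\ne1$. So a countable subgroup of $\Bim(X/B)$ embeds in $\Bim(X_b)$ for very general $b$ (compare [PS3, Lemma 3.1]). By adjunction, $\kappa(X_b)\ge0$. In view of Theorem (1.1) and Lemma (2.1), it suffices to show that $\Bim(X_b)$ is Jordan and satisfies the Tits alternative.

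For a complex torus, $\Bim$ is an extension of a subgroup of some $\GL(N,\Z)$ by the abelian group of translations, so both properties hold. For a point or a curve of genus at least $2$, it is finite. For an irreducible hyperk\"ahler manifold, the action of $\Bim$ on the second integral cohomology has finite kernel ([Hu, Proposition 9.1]). Hence it has bounded finite subgroups, and it satisfies the Tits alternative ([Og1], [Og2, Theorem 1.1]).

There remains a surface $X_b$ with $\kappa(X_b)\ge0$. The group $\Bim(X_b)$ is Jordan by [PS2, Theorem 1.7], since the only exceptions there are the surfaces bimeromorphic to the product of $\PP^1$ and an elliptic curve. If $X_b$ has a non-constant meromorphic function, the Tits alternative follows by applying to $X_b$ the cases of fiber dimension $0$ and $1$, which are already proved. If not, $X_b$ is bimeromorphic to a torus or a K3 surface by Kodaira's classification. Q.E.D.

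\gap
{\it Proof of Theorem (1.3).} We recall the construction of $Q$ from [Bo] and [BKKY]. Let $n\ge3$, and let $p:S\to E$ be a primary Kodaira surface with structure group $F$ and degree divisible by $n$. Let $W$ be the fiber over $0$ of the composition
$$S^{[n]}\longrightarrow E^{(n)}\stackrel{\rm sum}{\longrightarrow}E\,,$$
where $S^{[n]}$ is the Douady space of $n$ points. Then $W$ maps to the fiber $B=\PP^{n-1}$ of $E^{(n)}\to E$. The group $F$ acts diagonally on $W$, over $B$ and with finite stabilizers. The quotient $W/F$ is a holomorphic symplectic orbifold. The manifold $Q$ is a finite cover of $W/F$, on which the symplectic form pulls back to a symplectic form. In particular, $Q\to W/F$ is \'etale over the image $(W/F)^0$ of the locus where $F$ acts freely. By [BKKY], the composite map $\pi:Q\to B$ is the algebraic reduction, and its general fiber is an abelian variety.

\gap
{\bf Step 1.} {\it The group $\Delta(Q)$ is finite.} The subschemes in a fiber of $S^{[n]}\to E^{(n)}$ are supported on finitely many curves. Subschemes of length $l$ supported at a given point form a family of dimension $l-1$ ([Br]). So the members of this fiber with exactly $k$ points in their support form a family of dimension at most $k+(n-k)=n$. Hence all fibers of $\pi$ have dimension $n-1$, and each vertical prime divisor of $Q$ maps onto a hypersurface of $B$.

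Thus the valuations of $\C(B)$ defined by hypersurfaces of $B$ are, up to positive factors, exactly the restrictions of the valuations $\ord_P$ with $P$ vertical. Since $K_Q$ is trivial, $\Bim(Q)$ permutes these valuations by Proposition (2.4). So each element of $\Delta(Q)$ is a birational map of $\PP^{n-1}$ which is an isomorphism in codimension one. Such a map preserves the hyperplane class and is linear. By Theorem (2.3), applied to the system of hyperplanes, $\Delta(Q)$ is finite.

\gap
{\bf Step 2.} {\it A subgroup of finite index acts by translations on the fibers.} Put
$$\widetilde B:=\Big\{(e_j)\in E^n\ \Big|\ \sum e_j=0\Big\}\,,\qquad T:=F^n/F\,,\qquad Y:=(S^n\times_{E^n}\widetilde B)/F\,.$$
The symmetric group $\mathfrak S_n$ acts on all three, $B=\widetilde B/\mathfrak S_n$, and $Y\to\widetilde B$ is a principal $T$-bundle. The quotient $Y/\mathfrak S_n$ is bimeromorphic to $W/F$, and isomorphic to it over the locus where the $e_j$ are distinct. Let $\widetilde Q$ be the component of $Q\times_B\widetilde B$ which dominates $\widetilde B$. We obtain an $\mathfrak S_n$-equivariant meromorphic map
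$$\psi:\widetilde Q\dashrightarrow Y$$
over $\widetilde B$. On a general fiber it is a finite map of tori, hence an affine isogeny. So it identifies the first rational homology of that fiber with
$$H_1(T,\Q)=H_1(F,\Q)\otimes(\Q^n/\Q)\,.$$

An element $g\in\Bim(Q/B)$ acts on $\widetilde Q$, commutes with $\mathfrak S_n$, and restricts to an affine automorphism of the general fiber. The induced automorphism $\ell(g)$ of $H_1(T,\Q)$ is locally constant on a dense Zariski open subset of $\widetilde B$, hence constant. It commutes with $\mathfrak S_n$ and with the complex structure. Since the representation $\Q^n/\Q$ is absolutely irreducible, $\ell(g)\in\End(F)\otimes\Q$. Moreover, $\ell(g)$ maps a lattice onto itself. So it is an algebraic unit in $\Q$ or in an imaginary quadratic field, and there are finitely many such units.

Therefore $G:=\ker\ell$ has finite index in $\Bim(Q/B)$, and in $\Bim(Q)$ by Step 1. Its elements are translations on general fibers, so $G$ is abelian.

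\gap
{\bf Step 3.} {\it The group $G$ is finitely generated, of rank at most $r$.} For $g\in G$, the difference $\psi(gx)-\psi(x)$ defines a meromorphic map $\widetilde Q\dashrightarrow T$ which is constant on general fibers. It descends to an $\mathfrak S_n$-equivariant meromorphic map $\tau_g:\widetilde B\dashrightarrow T$. Being a meromorphic map between complex tori, $\tau_g$ is holomorphic and affine. We get a homomorphism
$$\tau:G\longrightarrow T^{\mathfrak S_n}\times\Hom_{\mathfrak S_n}(\widetilde B,T)\,.$$
Its kernel is finite, because its elements act on a general fiber as translations by points of the kernel of the isogeny. The group $T^{\mathfrak S_n}$ is finite, because $\Q^n/\Q$ has no non-zero invariant vector. Finally, by Schur's lemma,
$$\Hom_{\mathfrak S_n}(\widetilde B,T)\otimes\Q\simeq\Hom(E,F)\otimes\Q\,,$$
which has dimension $r$. This proves the assertion.

\gap
{\bf Step 4.} {\it The group $G\cap\Aut(Q)$ has rank at least $r$.} Each $\varphi\in\Hom(E,F)$ defines an automorphism $s\mapsto s+\varphi(p(s))$ of $S$ over $E$ which commutes with $F$. So $\Hom(E,F)$ acts on $W/F$ over $B$, preserving $(W/F)^0$. The fundamental group of $(W/F)^0$ is finitely generated, so this space has only finitely many \'etale covers of a given degree. Hence, for $\varphi$ in a subgroup of finite index, the automorphism lifts to the part of $Q$ lying over $(W/F)^0$. As $Q$ is normal and finite over $W/F$, the lift and its inverse extend holomorphically to $Q$.

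The resulting automorphism $g$ lies in $G$, and $\tau_g$ is the map
$$(e_1,\dots,e_n)\longmapsto(\varphi(e_1),\dots,\varphi(e_n))\bmod F\,.$$
This map depends additively on $\varphi$ and vanishes only for $\varphi=0$. So $G\cap\Aut(Q)$ has rank at least $r$. By Steps 2 and 3, it is a finitely generated abelian group of rank exactly $r$, and has finite index in $\Bim(Q)$. Q.E.D.

\end{document}
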